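\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[boxed]{algorithm}
\usepackage{algorithmic}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\dist}{\mathrm d}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\fn}[1]{\lVert#1\rVert_F}
\newcommand{\fs}[1]{\lVert#1\rVert_F^2}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\tail}{\mathrm{tail}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\tr}{\operatorname{tr}}

\title{Relative-Error Low-Rank Approximation of Distance Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

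\begin{abstract}
The best known sublinear algorithm for rank-$k$ approximation of a general $n\times m$ distance matrix $A$, due to Indyk, Vakilian, Wagner and Woodruff (COLT 2019), reads $O((n+m)k/\epsilon)$ entries and incurs additive error $\epsilon\fs{A}$. Relative error has been available only for special metrics, such as those of negative type.

We obtain relative error for every finite metric. Given the $n\times n$ matrix of its distances, and assuming $k/\epsilon^3\le n$, our algorithm finds a rank-$k$ matrix with error at most $1+\epsilon$ times the optimum after reading $O(k^3)\cdot(nk/\epsilon+4^k)$ entries. For fixed $k$ this is $O(n/\epsilon)$, which is optimal even for additive error. We prove that the term $4^k$ is necessary. Thus $o(n^2)$ queries suffice up to $k\approx\log_2 n$ and not beyond.

For distances between two different point sets, sublinear relative error is known to be impossible. In that setting, and in the same range of parameters, we achieve relative error plus an additive term of only $\epsilon\fs{A}/(n+m)$ from $\tilde O((n+m)k/\epsilon)$ entries. This is optimal up to a logarithmic factor.
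\end{abstract}

\section{Introduction}

In low-rank approximation we are given a matrix $A\in\R^{n\times m}$ and an integer $k$, and we look for a rank-$k$ matrix close to $A$ in Frobenius norm. The best such matrix, $A_k$, comes from the singular value decomposition. An algorithm that reads only a small part of $A$ cannot compete with $A_k$ on all inputs, since the part it skips may contain everything that matters. Sublinear algorithms therefore rely on structure, for example positive semidefiniteness~\cite{MW17,BCW20}. The structure we use here is the triangle inequality.

\begin{definition}[distance matrix]\label{def:dm}
We call $A\in\R^{n\times m}$ a \emph{distance matrix} if $A_{ij}=\dist(x_i,y_j)$ for some points $x_1,\dots,x_n,y_1,\dots,y_m$ of a metric space. It is \emph{symmetric} if $n=m$ and $x_i=y_i$ for all $i$, and \emph{bipartite} otherwise. Points may repeat.
\end{definition}

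Bakshi and Woodruff~\cite{BW18} gave the first sublinear algorithm for such matrices. Indyk, Vakilian, Wagner and Woodruff~\cite{IVWW19} reduced the number of queries to $O((n+m)k/\epsilon)$ and the time to $\tilde O(n+m)\cdot\poly(k,1/\epsilon)$. Both algorithms output $V\in\R^{n\times k}$ and $U\in\R^{k\times m}$ with
\begin{equation}\label{eq:add}
\fs{A-VU}\le\fs{A-A_k}+\epsilon\fs{A}.
\end{equation}
By \cite[Theorem 1.2]{IVWW19}, this guarantee requires $\Omega((n+m)k/\epsilon)$ queries when $m\le n$ and $k/\epsilon=O(\min(m,n^{1/3}))$, even for symmetric distance matrices.

The additive term in \eqref{eq:add} dominates when $A$ is close to having rank $k$, which is the case in which low-rank approximation is most useful. One would prefer
\begin{equation}\label{eq:rel}
\fs{A-VU}\le(1+\epsilon)\fs{A-A_k}.
\end{equation}
For symmetric matrices of metrics of negative type, Bakshi, Chepurko and Woodruff~\cite{BCW20} achieve \eqref{eq:rel} with $\tilde O(nk/\epsilon)$ queries, through a reduction to the positive semidefinite case. Indyk and Silwal~\cite{IS22} achieve it for $\ell_1$ and squared Euclidean distances, given the coordinates of the points. For arbitrary metrics, \eqref{eq:add} has remained the best guarantee we know of, and \cite{BW18} showed that \eqref{eq:rel} can require $\Omega(nm)$ queries already for $k=2$. Their hard instance, however, is bipartite. This leaves two questions. Can \eqref{eq:rel} be achieved for the matrix of all distances in an arbitrary finite metric space? And how small can the additive term be made in the bipartite case?

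\subsection{Our results}

We answer the first question positively, with near-linear query complexity for every $k\le\frac12\log_2n$.

\begin{theorem}[upper bound, symmetric matrices]\label{thm:sym}
Let $0<\epsilon,\gamma\le1$. Given a symmetric distance matrix $A\in\R^{n\times n}$, a randomized algorithm can compute $V\in\R^{n\times k}$ and $U\in\R^{k\times n}$ that satisfy \eqref{eq:rel} with probability $0.99$, by reading
\[
O\Big(\gamma^{-2}\,nk\,(k+1/\epsilon)+k\,(2+\gamma)^{2k}+k^2/\epsilon^4\Big)
\]
entries, in time $\tilde O(n)\cdot(2+\gamma)^k\cdot\poly(k,1/\epsilon,1/\gamma)$. In particular, with $\gamma=1/k$ it reads $O\big(nk^3(k+1/\epsilon)+k4^k+k^2/\epsilon^4\big)$ entries.
\end{theorem}

The same algorithm, with a different sampling routine, handles all distance matrices.

\begin{theorem}[upper bound, all distance matrices]\label{thm:bip}
Let $0<\epsilon\le1$. Given a distance matrix $A\in\R^{n\times m}$, a randomized algorithm can compute $V\in\R^{n\times k}$ and $U\in\R^{k\times m}$ that with probability $0.99$ satisfy
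\begin{equation}\label{eq:mixed}
\fs{A-VU}\le(1+\epsilon)\fs{A-A_k}+\epsilon\Big(\frac1{n+m}+2^{-1/\epsilon}\Big)\fs{A},
\end{equation}
by reading $O((n+m)k/\epsilon+k^2/\epsilon^4)$ entries, in time $\tilde O(n+m)\cdot\poly(k,1/\epsilon)$. The term $2^{-1/\epsilon}$ can be deleted at the price of $O((n+m)k\min\{k,\log(n+m)\})$ more entries.
\end{theorem}

Neither the exponential term in Theorem~\ref{thm:sym} nor the additive term in Theorem~\ref{thm:bip} can be avoided.

\begin{theorem}[lower bound]\label{thm:lb}
Fix any $c\ge1$, and consider randomized adaptive algorithms that output a matrix $B$ of any rank and succeed with probability $2/3$.
\begin{enumerate}
\item[(a)] Let $8\le k\le n$. Achieving $\fs{A-B}\le c\fs{A-A_k}$ on all symmetric $n\times n$ distance matrices requires $\Omega(\min\{4^k,n^2\})$ queries.
\item[(b)] Let $2\le k\le\min(n,m)$, $\max(n,m)\ge36$ and $0<\delta\le\frac1{64(n+m)}$. Achieving $\fs{A-B}\le c\fs{A-A_k}+\delta\fs{A}$ on all $n\times m$ distance matrices requires $\Omega(\min\{k/\delta,nm\})$ queries.
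\end{enumerate}
\end{theorem}

The term $k^2/\epsilon^4$ is of lower order when $k/\epsilon^3=O(n+m)$. This includes the whole range in which the lower bound of~\cite{IVWW19} holds. Since \eqref{eq:rel} implies \eqref{eq:add}, in that range we obtain the following.
\begin{itemize}
\item Relative error on symmetric distance matrices has query complexity $\min\{n^2,\,nk/\epsilon+4^k\}$, up to a factor $O(\min\{k,\log n\}^3)$. For fixed $\epsilon$, it takes $o(n^2)$ queries if $k\le\log_2n-\log_2\log_2n$, and $\Omega(n^2)$ if $k\ge\log_2n$.
\item If $k=O(1/\epsilon)$ and $k\le0.49\log_2n$, the complexity is $\Theta(nk/\epsilon)$ (take $\gamma=0.02$). So for every fixed $k$, relative error costs only a constant factor more than additive error.
\item For all distance matrices, the query budget of~\cite{IVWW19} suffices for \eqref{eq:mixed}, which implies \eqref{eq:add} after rescaling $\epsilon$. If $\min\{k,\log(n+m)\}=O(1/\epsilon)$, the additive term is $\epsilon\fs{A}/(n+m)$. By Theorem~\ref{thm:lb}(b), this is optimal for that budget, as long as $k\ge2$ and the budget is $o(nm)$.
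\end{itemize}
When $k/\epsilon^3\gg n+m$ our upper bounds still hold, but they exceed the query count stated in~\cite{IVWW19}, and we do not determine the optimal complexity there.

\subsection{Our techniques}

\paragraph{Upper bound.}
The algorithm of~\cite{IVWW19} samples rows according to upper estimates of their squared norms, following Frieze, Kannan and Vempala~\cite{FKV04}. To reach relative error one samples instead from the \emph{residual} $A-L$ of a current approximation $L$~\cite{DRVW06,DV06}. The difficulty is that the residual is not a distance matrix. It may be tiny compared with $A$ and supported on a few unknown entries.

Our main observation is that a metric close to a low-rank matrix is also close to a metric with few points. Suppose first that a symmetric distance matrix has rank exactly $k$, and view its columns as points in $\R^k$. For any two points $x,y$, the triangle inequality says that the linear functional $u\mapsto u_x-u_y$ is minimized at column $x$ and maximized at column $y$. The columns therefore form an antipodal set, and Danzer and Gr\"unbaum~\cite{DG62} showed that such a set has at most $2^k$ elements. We prove a robust version (Theorem~\ref{thm:cluster}): for \emph{any} $L$ of rank $k$ there are $(2+\gamma)^k$ centers such that the squared distances from the points to the centers sum to $O(\gamma^{-2})\fs{A-L}$. The special case of a nearly uniform metric is related to Alon's rank bound for perturbed identity matrices~\cite{Alo09}.

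Comparable centers can be found without reading $A$, by running the $D^2$-sampling of~\cite{AV07,ADK09} on the entries of $L$. We then read the distances among the centers, and from each point to its center. This yields an entrywise upper bound on the squared residual whose total is only $O(n/\gamma^2)$ times too large. Rejection sampling now produces an entry of $A-L$, with probability exactly proportional to its square, for $O(n/\gamma^2)$ queries. For constant $\gamma$, this is the cost of reading one row. Rejection sampling with a factor-$n$ loss was recently used by Bhattacharjee, Epperly, Musco and Tian~\cite{BEMT26} to sample from a positive semidefinite matrix.

For bipartite matrices we use the entrywise bound that underlies the row estimates of~\cite{IVWW19}. Rejection sampling is then efficient until the residual falls to about $\fs{A}/(n+m)$, which explains \eqref{eq:mixed}.

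Given a residual sampler, the rest is assembled from known tools. Randomly pivoted elimination, analyzed by Gilles and Wilber~\cite{GW26}, gives a $4^k$-approximation. As in~\cite{DV06}, rounds of adaptive sampling improve it to a constant factor, and a larger last round gives $1+\epsilon$. That round samples both rows and columns~\cite{WZ13}, and then estimates a small core matrix by leverage score sampling, in the spirit of~\cite{BCW20}.

\paragraph{Lower bound.}
The Hamming cube on $2^{k-1}$ points has a distance matrix of rank $k$, but it has too many tight triangle inequalities to hide anything. We use the acute sets of Gerencs\'er and Harangi~\cite{GH19} instead. Their squared distances form a low-rank metric in which every nontrivial triangle inequality is strict. Any one distance can then be increased slightly, and a relative-error algorithm has to find it. Part (b) extends the hidden-entry idea of~\cite{BW18} to $k-1$ hidden strips.

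\section{Preliminaries}\label{sec:prelim}

Throughout, $1\le k\le\min(n,m)$. We write $X_r$ for a best approximation of rank at most $r$ to $X$, and put $\tail_r(X)=\fs{X-X_r}$ and $\opt=\tail_k(A)$. Rows and columns are denoted $X_{i,*}$ and $X_{*,j}$. If $Y$ has orthonormal rows, $P_Y=Y^TY$. If $X$ has orthonormal columns, $P_X=XX^T$. Low-rank matrices are stored in factored form. Running times count arithmetic operations, with the usual convention that an SVD takes cubic time.

We need three tools. Their proofs appear in Appendix~\ref{app}. The first is a one-step form of the bound of Gilles and Wilber~\cite{GW26}.

\begin{lemma}[random pivot]\label{lem:pivot}
Let $R\in\R^{n\times m}$ and $1\le r\le m$. For $R_{ij}\ne0$ let $R^{ij}=R-R_{*,j}R_{i,*}/R_{ij}$. Then
\[
\sum_{i,j:\,R_{ij}\ne0}R_{ij}^2\,\tail_{r-1}(R^{ij})\le4\,\fs{R}\,\tail_r(R).
\]
\end{lemma}

The second is a regression solver with a guarantee in expectation. It randomizes the lower barrier of Batson, Spielman and Srivastava~\cite{BSS12}; see~\cite{CP19,CD23} for results of this kind.

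\begin{lemma}[regression]\label{lem:reg}
Given $Y\in\R^{d\times m}$ with orthonormal rows, one can read at most $4d$ columns of $A$ and compute, in time $(n+m)\cdot\poly(d)$, a random $T\in\R^{n\times d}$ with $\E\fs{A-TY}\le5\fs{A-AP_Y}$.
\end{lemma}

The third is a routine data structure, which matters only for the running time.

\begin{lemma}[proposals]\label{lem:prop}
Let $L$ have rank at most $k$. Let the rows and the columns each be partitioned into at most $\rho$ classes, and let $M$ be a given matrix that is constant on each of the resulting blocks. Let $q_{ij}=a_i+b_j+\alpha(M_{ij}-L_{ij})^2$ for given nonnegative $a_i,b_j,\alpha$. After preprocessing in time $O((n\rho+m)k^2)$, we know $\Sigma=\sum_{i,j}q_{ij}$, and if $\Sigma>0$ we can draw $(i,j)$ with probability $q_{ij}/\Sigma$ in time $O(k^2\log(n+m))$.
\end{lemma}

Suppose that $R=A-L$ and $q_{ij}\ge R_{ij}^2$ for all $i,j$. A \emph{trial} against $q$ draws $(i,j)$ as in Lemma~\ref{lem:prop}, reads $A_{ij}$, and accepts with probability $R_{ij}^2/q_{ij}$. It makes one query, and it accepts any given pair $(i,j)$ with probability $R_{ij}^2/\Sigma$.

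\section{Algorithm}\label{sec:alg}

Both upper bounds come from Algorithm~\ref{alg}, which is built on the following primitive.

\begin{definition}[residual sampler]\label{def:sampler}
Let $\xi\ge0$. A \emph{$\xi$-sampler} for $A$ takes a matrix $L$ of rank at most $k$ and an integer $s\ge1$, and returns $s$ independent outcomes. With $R=A-L$, each outcome equals $(i,j)$ with probability $R_{ij}^2/Z$, and equals $\bot$ with the remaining probability. Here $Z$ is a number that depends on $L$, need not be known, and satisfies $\fs{R}\le Z\le\fs{R}+\xi$. If $R=0$, all outcomes are $\bot$.
\end{definition}

\begin{algorithm}[t]
\caption{Low-rank approximation from a residual sampler}\label{alg}
\smallskip
\textbf{Input:} $A$, a $\xi$-sampler for $A$, and parameters $k,\epsilon,h$. \textbf{Output:} $V\in\R^{n\times k}$, $U\in\R^{k\times m}$.\\
All outcomes are drawn for the current $L$, and $R$ always denotes $A-L$.
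\smallskip\hrule\smallskip
\begin{algorithmic}[1]
\STATE $L\leftarrow0$.
\STATE (Optional.) Repeat $k$ times: draw one outcome. If it is $\bot$, go to Step 3. If it is $(i,j)$, set $L\leftarrow L+R_{*,j}R_{i,*}/R_{ij}$.
\STATE Repeat $h$ times: draw $80k$ outcomes. Let $Y$ be an orthonormal basis for the span of the rows of $L$ and the rows of $A$ in which the outcomes lie. Compute $T$ by Lemma~\ref{lem:reg}, and set $L\leftarrow(TY)_k$.
\STATE Draw $2s$ outcomes, where $s=\lceil k/\epsilon\rceil$. Build $Y\in\R^{d\times m}$ from the first $s$ as in Step 3. Build $X\in\R^{n\times d'}$ from the last $s$ in the same way, with columns in place of rows.
\STATE Draw $\lceil dd'/\epsilon^2\rceil$ independent pairs $(i,j)$ with probabilities $\pi_{ij}=\norm{X_{i,*}}^2\norm{Y_{*,j}}^2/(dd')$. Let $\tilde G$ be $X^TLY^T$ plus the average of the matrices $R_{ij}(X_{i,*})^T(Y_{*,j})^T/\pi_{ij}$.
\STATE Return a factorization $VU$ of $X\tilde G_kY$. (An empty basis gives the zero matrix.)
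\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:red}
For any matrix $A$, Algorithm~\ref{alg} calls the sampler at most $k+h+1$ times and draws $O(kh+k/\epsilon)$ outcomes. Outside these calls it reads $O(kh+k/\epsilon)$ rows and columns and $O(k^2/\epsilon^4)$ further entries, and takes time $\tilde O(n+m)(h+1)\cdot\poly(k,1/\epsilon)$. Its output satisfies
\[
\E\fs{A-VU}\le\opt+O(\epsilon)\big(\opt+\xi+2^{-h}\Delta_0\big),
\]
where $\Delta_0=4^k\opt+k\xi$ if Step 2 is performed, and $\Delta_0=\fs{A}$ if it is skipped.
\end{theorem}

The main step is to construct the samplers, which we do in Sections~\ref{sec:cluster}--\ref{sec:bip}. Theorem~\ref{thm:red} is proved in Section~\ref{sec:red}.

\subsection{Low Rank Forces Few Clusters}\label{sec:cluster}

In this section and the next, $A$ is a symmetric distance matrix. We identify the points with $[n]=\{1,\dots,n\}$, so $A_{xy}=\dist(x,y)$. We fix $0<\gamma\le1$ and a matrix $L$ of rank at most $k$, which need not be symmetric, and write
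\[
K=(2+\gamma)^k,\qquad \eta_x=\max_z|A_{xz}-L_{xz}|,\qquad \Delta=\fs{A-L}.
\]
Note that $\sum_x\eta_x^2\le\Delta$.

\begin{theorem}\label{thm:cluster}
There is a set $C^*$ of at most $K$ points such that $\dist(x,C^*)\le(6/\gamma)\,\eta_x$ for every $x$.
\end{theorem}

\begin{proof}
Go through the points in nondecreasing order of $\eta_x$. Add $x$ to $C^*$ if its distance to every point already in $C^*$ exceeds $(6/\gamma)\eta_x$. The covering property is immediate. By the choice of order, distinct $x,y\in C^*$ satisfy
\begin{equation}\label{eq:sep}
\dist(x,y)>\frac6\gamma\max\{\eta_x,\eta_y\}\ge\frac3\gamma(\eta_x+\eta_y).
\end{equation}

It remains to bound $|C^*|$. Let $\mathcal P\subset\R^n$ be the convex hull of the columns $L_{*,z}$ with $z\in C^*$. Its affine dimension $k'$ is at most $k$. Put $\lambda=1/(2+\gamma)$, and for $x\in C^*$ consider the shrunken copy
\[
\mathcal P_x=(1-\lambda)L_{*,x}+\lambda\mathcal P\subseteq\mathcal P.
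\]
We claim that these copies are pairwise disjoint.

Fix distinct $x,y\in C^*$. Let $D=\dist(x,y)$, $\eta=\eta_x+\eta_y$, and $g(u)=u_x-u_y$ for $u\in\R^n$. For every $z$, the value $g(L_{*,z})=L_{xz}-L_{yz}$ is within $\eta$ of $\dist(x,z)-\dist(y,z)$. By the triangle inequality, $g\le D+\eta$ on all of $\mathcal P$. Taking $z=x$ gives $g(L_{*,x})\le-D+\eta$. Hence on $\mathcal P_x$,
\[
g\le(1-\lambda)(-D+\eta)+\lambda(D+\eta)=\eta-(1-2\lambda)D\le\eta-\frac\gamma3D<0,
\]
where the last step is \eqref{eq:sep}. Exchanging $x$ and $y$ shows that $g>0$ on $\mathcal P_y$. This proves the claim.

If $k'=0$, disjointness forces $|C^*|=1$. Otherwise, comparing $k'$-dimensional volumes gives $|C^*|\lambda^{k'}\le1$, and so $|C^*|\le(2+\gamma)^k$.
\end{proof}

\subsection{Sampling the Residual: Symmetric Matrices}\label{sec:symsampler}

The set $C^*$ depends on the unknown numbers $\eta_x$. We first show how to find a substitute from $L$ alone. The analysis adapts that of~\cite{ADK09} to the inexact distances $|L_{xc}|$. Let $\kappa=1+6/\gamma$. For a nonempty set $C$ of points and any set $S$ of points, define
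\[
f(x)=\min_{c\in C}|L_{xc}|,\qquad F(S)=\sum_{x\in S}f(x)^2.
\]

\begin{lemma}\label{lem:seed}
Start with $C$ consisting of any one point. Repeat $\lceil48K\rceil$ times, stopping if $F([n])=0$: draw a point $x$ with probability $f(x)^2/F([n])$ and add it to $C$. With probability at least $1/2$, at the end $F([n])\le36\kappa^2\Delta$.
\end{lemma}

\begin{proof}
Assign each point to a nearest point of $C^*$. This partitions $[n]$ into at most $K$ clusters. Two points $x,y$ in the same cluster have $\dist(x,y)\le(6/\gamma)(\eta_x+\eta_y)$. Also $|f(x)-\dist(x,C)|\le\eta_x$ for every $x$. So for $x,y$ in the same cluster,
\begin{equation}\label{eq:lip}
f(x)\le f(y)+\kappa(\eta_x+\eta_y),\qquad\text{and}\qquad f(x)\le\kappa(\eta_x+\eta_y)\ \text{ if }y\in C.
\end{equation}

For a cluster $S$ let $\mu(S)=\sum_{x\in S}\eta_x^2$. Call $y\in S$ \emph{typical} if $\eta_y^2\le2\mu(S)/|S|$. At least half of the points of $S$ are typical. Call $S$ \emph{heavy} if $F(S)>18\kappa^2\mu(S)$. Since $f$ only decreases, a cluster that is not heavy never becomes heavy.

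Let $y\in S$ be typical. Squaring the first bound in \eqref{eq:lip} and summing over $x\in S$ gives
\[
F(S)\le3|S|f(y)^2+9\kappa^2\mu(S).
\]
If $S$ is heavy, it follows that $f(y)^2\ge F(S)/(6|S|)$. Thus the typical points of a heavy cluster carry at least $F(S)/12$. Once a typical point of $S$ is in $C$, the second bound in \eqref{eq:lip} gives $F(S)\le6\kappa^2\mu(S)$, and $S$ is not heavy.

The clusters that are not heavy carry at most $18\kappa^2\Delta$ in total. So as long as $F([n])>36\kappa^2\Delta$, the heavy ones carry at least half of $F([n])$, and each step reduces their number with probability at least $1/24$. The expected number of steps until $F([n])\le36\kappa^2\Delta$ is therefore at most $24K$. Markov's inequality completes the proof.
\end{proof}

\begin{theorem}\label{thm:symsampler}
Every symmetric distance matrix has a $0$-sampler for which a call with $s$ outcomes reads $O(\gamma^{-2}ns+K^2)$ entries and takes time $\tilde O(nk^2(K+\gamma^{-2}s))$, both in expectation.
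\end{theorem}

\begin{proof}
The sampler works in independent rounds. A round starts by computing $C$ as in Lemma~\ref{lem:seed}, which needs no queries. Let $c(x)\in C$ attain the minimum in $f(x)$. Read $r_x=\dist(x,c(x))$ for every $x$, and read all distances within $C$. This takes $n+O(K^2)$ queries and determines the matrix $M_{xy}=\dist(c(x),c(y))$.

The triangle inequality gives $|A_{xy}-M_{xy}|\le r_x+r_y$. Therefore $R=A-L$ satisfies
\[
R_{xy}^2\le q_{xy}:=3\big(r_x^2+r_y^2+(M_{xy}-L_{xy})^2\big)\qquad\text{for all }x,y,
\]
whatever $C$ is. It also gives $\fs{A-M}\le4n\sum_xr_x^2$. Using $\fs{M-L}\le2\fs{A-M}+2\Delta$, we get
\[
\Sigma=\sum_{x,y}q_{xy}\le30n\sum_xr_x^2+6\Delta.
\]
Since $r_x\le f(x)+\eta_x$, we have $\sum_xr_x^2\le2F([n])+2\Delta$. By Lemma~\ref{lem:seed}, with probability at least $1/2$,
\begin{equation}\label{eq:good}
\Sigma\le c_0\kappa^2n\Delta,\qquad\text{where }c_0=2226.
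\end{equation}

If $\Sigma=0$, then $R=0$, and the sampler returns $s$ copies of $\bot$. Otherwise the round continues with $\lceil2c_0\kappa^2ns\rceil$ trials against $q$. Rounds are repeated until $s$ pairs have been accepted in total, and these pairs are returned.

Conditioned on the whole history and on acceptance, a trial yields $(x,y)$ with probability $R_{xy}^2/\Delta$. The returned pairs are thus independent and have the required distribution, with $Z=\Delta$.

To bound the cost, suppose that \eqref{eq:good} holds in some round. If $\Delta=0$, the sampler stops in that round. If $\Delta>0$, the expected number of trials needed for $s$ acceptances is $s\Sigma/\Delta\le c_0\kappa^2ns$, so the round completes the task with probability at least $1/2$. The expected number of rounds is therefore at most $4$. Computing $C$ takes time $O(nKk)$, and Lemma~\ref{lem:prop} with $\rho=|C|$ accounts for the rest of the time.
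\end{proof}

\subsection{Sampling the Residual: All Distance Matrices}\label{sec:bip}

\begin{theorem}\label{thm:bipsampler}
Let $A\in\R^{n\times m}$ be a distance matrix. By reading one row and one column, we can construct a $\xi$-sampler, where $\xi$ is random and $\E\xi=9\fs{A}/(n+m)$. A call with $s$ outcomes reads $O((n+m)s)$ entries and takes time $\tilde O((n+m)sk^2)$, both in expectation.
\end{theorem}

\begin{proof}
As in~\cite{IVWW19}, read a uniformly random row $i^*$ and a uniformly random column $j^*$. The triangle inequality along the path $x_i,y_{j^*},x_{i^*},y_j$ gives
\[
A_{ij}^2\le w_{ij}:=3\big(A_{ij^*}^2+A_{i^*j^*}^2+A_{i^*j}^2\big).
\]
Let $W=\sum_{i,j}w_{ij}$ and $\xi=W/(n+m)$. Then $W\ge\fs{A}$ always, and $\E W=9\fs{A}$. If $W=0$, then $A=0$, so $R=-L$ is known and Lemma~\ref{lem:prop} samples it exactly. Assume $W>0$.

Given $L$, let $R=A-L$ and $\Delta=\fs{R}$. Put $q_{ij}=2w_{ij}+2L_{ij}^2\ge R_{ij}^2$. This has the form in Lemma~\ref{lem:prop} with $M=0$, and
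\[
\Sigma=2W+2\fs{L}\le6W+4\Delta.
\]
To produce one outcome, run up to $t=\lceil(n+m)\Sigma/W\rceil$ trials against $q$. Return the first accepted pair, or $\bot$ if there is none.

If $\Delta=0$, the outcome is $\bot$. Otherwise a trial accepts with probability $p=\Delta/\Sigma$, and some trial accepts with probability $\theta=1-(1-p)^t\ge pt/(1+pt)$. The outcome is $(i,j)$ with probability $R_{ij}^2/Z$, where
\[
\Delta\le Z=\Delta/\theta\le\Delta+\Sigma/t\le\Delta+\xi.
\]
Finally, if $\Delta\le W$, then $t\le10(n+m)$. If $\Delta>W$, then $p\ge1/10$. In both cases the expected number of trials is $O(n+m)$.
\end{proof}

\subsection{From Samples to an Approximation}\label{sec:red}

We start with the adaptive sampling bound of~\cite{FKV04,DRVW06}, modified to allow the outcome $\bot$.

\begin{lemma}\label{lem:adapt}
Fix $L$, let $\Delta=\fs{A-L}$, and build $Y$ from $s$ outcomes as in Step 3. For every fixed orthogonal projection $P$ on $\R^n$ of rank at most $k$,
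\[
\E\fs{PA(I-P_Y)}\le k(\Delta+\xi)/s.
\]
The same holds with rows and columns exchanged.
\end{lemma}

\begin{proof}
If $R=A-L$ is zero, the left side is zero. Otherwise, an outcome lies in row $i$ with probability $p_i=\norm{R_{i,*}}^2/Z$. Let $S^{(t)}=Pe_iR_{i,*}/p_i$ if the $t$th outcome lies in row $i$, and $S^{(t)}=0$ if it is $\bot$. Then $\E S^{(t)}=PR$ and $\E\fs{S^{(t)}}\le Z\sum_i\norm{Pe_i}^2\le kZ$. The average $S$ of these $s$ matrices therefore has $\E\fs{PR-S}\le kZ/s$. The rows of $S$ and of $L$ lie in the row space of $Y$, so $PA(I-P_Y)=(PR-S)(I-P_Y)$, and the bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:red}]
The matrix $L$ always has rank at most $k$, and $d,d'\le s+k$ in Step 4. The bounds on queries and time then follow by inspection. We analyze the error step by step. Let $P$ be the projection onto the top $k$ left singular vectors of $A$. For any $Y$ with orthonormal rows,
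\begin{equation}\label{eq:pyth}
\fs{A-AP_Y}\le\fs{A-PAP_Y}=\opt+\fs{PA(I-P_Y)}.
\end{equation}

\emph{Step 2.} Let $\mathcal E_t$ be the event that the first $t$ outcomes are not $\bot$. On this event let $R^{(t)}$ be the residual after $t$ updates, and put $\psi_t=\E[\tail_{k-t}(R^{(t)})\mathbf 1_{\mathcal E_t}]$. We have $\psi_0=\opt$. Lemma~\ref{lem:pivot} and $Z\ge\fs{R}$ give $\psi_{t+1}\le4\psi_t$. So the runs that make all $k$ updates contribute $\psi_k\le4^k\opt$ to the expected error.

A draw made when the error is $\Delta>0$ returns $\bot$ with probability $1-\Delta/Z\le\xi/\Delta$. Stopping at any particular draw thus contributes at most $\xi$. Hence $\E\fs{A-L}\le\Delta_0$ at the start of Step 3. This also holds if Step 2 is skipped.

\emph{Step 3.} Consider an iteration that begins with error $\Delta$. By Lemma~\ref{lem:reg}, \eqref{eq:pyth} and Lemma~\ref{lem:adapt},
\[
\E\fs{A-TY}\le5\big(\opt+(\Delta+\xi)/80\big).
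\]
Since $(TY)_k$ is at least as close to $TY$ as $A_k$ is, we have $\fn{A-(TY)_k}\le2\fn{A-TY}+\sqrt{\opt}$. The expected error after the iteration is therefore at most
\[
8\,\E\fs{A-TY}+2\,\opt\le42\,\opt+(\Delta+\xi)/2.
\]
After $h$ iterations,
\begin{equation}\label{eq:const}
\E\fs{A-L}\le84\,\opt+\xi+2^{-h}\Delta_0.
\end{equation}

\emph{Step 4.} Condition on $L$, and let $\Delta=\fs{A-L}$. Let $P'$ be the projection onto the row space of $PAP_Y$. It has rank at most $k$, satisfies $P'=P'P_Y$, and depends only on the first $s$ outcomes. By \eqref{eq:pyth} and Lemma~\ref{lem:adapt},
\[
\E\fs{A-AP'}\le\E\fs{A-PAP_Y}\le\opt+\epsilon(\Delta+\xi).
\]
The last $s$ outcomes are independent of $P'$, so the column version of Lemma~\ref{lem:adapt} gives
\[
\E\fs{A-P_XAP'}=\E\fs{A-AP'}+\E\fs{(I-P_X)AP'}\le\opt+2\epsilon(\Delta+\xi).
\]
Let $G=X^TAY^T$. For every $H\in\R^{d'\times d}$,
\begin{equation}\label{eq:core}
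\fs{A-XHY}=\fs{A-XGY}+\fs{G-H}.
\end{equation}
So among matrices $H$ of rank at most $k$, the best choice is $G_k$. The matrix $P_XAP'$ has the form $XHY$ with $H=X^TAP'Y^T$. It follows that $\E\fs{A-XG_kY}\le\opt+2\epsilon(\Delta+\xi)$.

\emph{Steps 5 and 6.} Condition also on $X$ and $Y$. If either is empty, the output equals $XG_kY=0$. Otherwise, each matrix averaged in Step 5 has mean $X^TRY^T$ and expected squared norm at most $dd'\Delta$. So $N=\tilde G-G$ satisfies $\E\fs{N}\le\epsilon^2\Delta$. Moreover,
\[
\fn{G-\tilde G_k}\le\fn{G-G_k}+2\fn{N},\qquad \fn{G-G_k}\le\fn{G-X^TLY^T}\le\sqrt\Delta,
\]
where the second chain uses that $L$ has rank at most $k$. Squaring the first inequality and taking expectations gives $\E\fs{G-\tilde G_k}\le\fs{G-G_k}+8\epsilon\Delta$.

By \eqref{eq:core}, conditioned only on $L$ the output has expected error at most $\opt+10\epsilon(\Delta+\xi)$. Averaging over $L$ with \eqref{eq:const} proves the theorem.
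\end{proof}

\begin{remark}
Some information beyond the sampled rows, such as that gathered in Step 5, is needed. Let a $\frac12\pm2\epsilon$ fraction of the rows of a matrix equal $e_1^T$, and let the rest equal $e_2^T$. A rank-one row space that achieves \eqref{eq:add} reveals the sign, and learning the sign takes $\Omega(1/\epsilon^2)$ random rows. Thus $O(k/\epsilon)$ sampled rows span a good solution but need not identify it. For this reason we do not use the formulation of~\cite{FKV04} given in \cite[Theorem 2.1]{IVWW19}.
\end{remark}

\paragraph{Proof of Theorem~\ref{thm:sym}.}
Run Algorithm~\ref{alg}, including Step 2, with $h=2k$ and the sampler of Theorem~\ref{thm:symsampler}. Then $\xi=0$ and $2^{-h}\Delta_0=\opt$. The random variable $\fs{A-VU}-\opt$ is nonnegative, and by Theorem~\ref{thm:red} its mean is $O(\epsilon)\,\opt$. After dividing $\epsilon$ by a constant, Markov's inequality gives \eqref{eq:rel} with probability $0.995$.

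There are $O(k)$ calls to the sampler and $O(k^2+k/\epsilon)$ outcomes, so the stated bounds on queries and time hold in expectation. Aborting when either exceeds a large constant times its bound makes them hold always, and adds at most $0.005$ to the failure probability. For $\gamma=1/k$, use $(2+1/k)^{2k}\le e\cdot4^k$. \qed

\paragraph{Proof of Theorem~\ref{thm:bip}.}
Use the sampler of Theorem~\ref{thm:bipsampler}. The expected number of queries is $O((n+m)k(h+1/\epsilon)+k^2/\epsilon^4)$. Skip Step 2 and take $h=\lceil1/\epsilon\rceil$. Averaging Theorem~\ref{thm:red} over $\xi$ gives
\[
\E\fs{A-VU}-\opt\le O(\epsilon)\Big(\opt+\frac{\fs{A}}{n+m}+2^{-1/\epsilon}\fs{A}\Big).
\]
The last term disappears if we instead take $h=\lceil\log_2(n+m)\rceil$. It also disappears if we perform Step 2 and take $h=2k$, since then $2^{-h}\Delta_0\le\opt+\xi$. We conclude by Markov's inequality as above. \qed

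\section{Lower Bound}\label{sec:lb}

We now prove Theorem~\ref{thm:lb}. For each part we define a distribution over inputs. By averaging over the algorithm's randomness, it is enough to consider a deterministic algorithm that makes at most $Q$ queries and succeeds with probability $2/3$ on that distribution.

\subsection{Symmetric Matrices}

\paragraph{The distribution.}
Gerencs\'er and Harangi~\cite{GH19} proved that for every $d\ge2$ there are $2^{d-1}+1$ points in $\R^d$ such that every angle formed by three of them is acute. Take $d=k-4$ and $N=\min\{n-1,2^{k-5}\}$, and choose distinct points $p_0,\dots,p_N$ from this set. Acuteness means that there is $\sigma>0$ such that
\begin{equation}\label{eq:acute}
\norm{p_i-p_j}^2+\sigma\le\norm{p_i-p_l}^2+\norm{p_l-p_j}^2\qquad\text{for all distinct }i,j,l.
\end{equation}
Put $p_i=p_0$ for $N<i\le n$, and let $D_{ij}=\norm{p_i-p_j}^2$ for $i,j\in[n]$. Let $J$ be the all-ones matrix, and choose $\nu>0$ with $c\nu^2n^2<\sigma^2$. For a pair $\{i,j\}\subseteq[N]$ define
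\[
A^{\emptyset}=D+\nu(J-I),\qquad A^{ij}=A^{\emptyset}+\sigma(e_ie_j^T+e_je_i^T).
\]
The input is $A^{ij}$ for a uniformly random pair.

\paragraph{Metric properties.}
By \eqref{eq:acute}, $D$ satisfies the triangle inequality, and it still does after $D_{ij}$ and $D_{ji}$ are increased by $\sigma$. Adding $\nu(J-I)$ preserves the triangle inequality. So $A^{ij}$ is the symmetric distance matrix of $n$ distinct points.

\paragraph{Spectral properties.}
Expanding the squared distances shows that $D$ has rank at most $d+2=k-2$. Hence $A^{ij}-\nu(J-I)$ has rank at most $k$, and $\tail_k(A^{ij})\le\nu^2n^2$.

\paragraph{Finding the pair.}
A correct output for $A^{ij}$ is at Frobenius distance less than $\sigma$ from it. Two different inputs are at distance exactly $2\sigma$, so no output is correct for both. Run the algorithm on $A^\emptyset$. It touches at most $Q$ pairs, and it behaves identically on $A^{ij}$ for every untouched pair $\{i,j\}$. It is therefore correct on at most $Q+1$ inputs, which gives $Q+1\ge\frac23\binom N2$. This proves part (a). \qed

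\subsection{Bipartite Matrices}

\paragraph{The distribution.}
Let $\ell=k-1$ and $a=\lfloor32\delta nm/\ell\rfloor+1$. The assumption on $\delta$ gives $a\le m$. In each row fix $\lfloor m/a\rfloor$ disjoint \emph{strips} of $a$ entries. The number of strips is
\[
N\ge\frac{nm}{2a}\ge\min\Big\{\frac{nm}4,\frac{\ell}{128\delta}\Big\}\ge9\ell.
\]
Mark a uniformly random set of $\ell$ strips. Let $A$ equal $2$ on the marked strips and $1$ elsewhere. Setting all distances within each of the two point sets to $1$ shows that $A$ is a distance matrix. Its rank is at most $k$, so a correct output $B$ has $\fs{A-B}\le4\delta nm<\ell a/8$.

\paragraph{Finding the strips.}
Let $\mathcal F$ be the set of strips on which the mean of $B$ exceeds $3/2$. A marked strip outside $\mathcal F$, or an unmarked strip in $\mathcal F$, contributes at least $a/4$ to $\fs{A-B}$. So if $B$ is correct, there are fewer than $\ell/2$ such strips. In that case $|\mathcal F|\le3\ell/2$, and $\mathcal F$ contains more than $\ell/2$ marked strips.

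Extend the algorithm so that, whenever $|\mathcal F|\le3\ell/2$, it also queries one entry in each strip of $\mathcal F$. It then probes at most $Q+3\ell/2$ strips, and in expectation at least $\ell/3$ of them are marked. On the other hand, suppose that strips are probed one after another by any adaptive rule, without repetition. By symmetry, the $t$th one is marked with probability $\ell/N$. Hence $(Q+3\ell/2)\,\ell/N\ge\ell/3$, and $Q\ge N/3-3\ell/2\ge N/6$. This proves part (b). \qed

\appendix

\section{Deferred Proofs from Section~\ref{sec:prelim}}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:pivot}]
Let $\Pi_{ij}=I-R_{*,j}e_i^T/R_{ij}$, so that $R^{ij}=\Pi_{ij}R$. Let $\Gamma(a,b)=\norm a^2\norm b^2-\langle a,b\rangle^2$. For $a=R_{*,j}$ and any vector $b$,
\begin{equation}\label{eq:gram}
\sum_{i:\,R_{ij}\ne0}R_{ij}^2\norm{\Pi_{ij}b}^2\le\sum_i\norm{a_ib-b_ia}^2=2\Gamma(a,b).
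\end{equation}
Let $P$ be the projection onto the top $r$ right singular vectors of $R$, and let $E=R(I-P)$. Then $\fs{E}=\tail_r(R)$. For each $j$, choose a unit vector $u_j$ in the range of $P$ such that $Pe_j$ is a multiple of $u_j$. The matrix $R^{ij}(P-u_ju_j^T)$ has rank at most $r-1$, and the rows of $E$ are orthogonal to $u_j$. Hence
\[
\tail_{r-1}(R^{ij})\le\fs{\Pi_{ij}E}+\norm{\Pi_{ij}Ru_j}^2.
\]
Multiply by $R_{ij}^2$ and sum over $i$. Applying \eqref{eq:gram} to the columns of $E$ bounds the first term by $2\norm{R_{*,j}}^2\fs{E}$.

For the second term, note that $R_{*,j}-E_{*,j}=RPe_j$ is a multiple of $Ru_j$, and that $\Gamma(a,b)$ does not change when a multiple of $b$ is added to $a$. So \eqref{eq:gram} bounds this term by $2\Gamma(E_{*,j},Ru_j)\le2\norm{E_{*,j}}^2\fs{R}$. Summing over $j$ gives $4\fs{R}\fs{E}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reg}]
Let $v_j=Y_{*,j}$, so that $\sum_jv_jv_j^T=I$. We construct random weights $w_j\ge0$, at most $4d$ of them nonzero, such that $\sum_jw_jv_jv_j^T\succeq I$ always and $\E w_j\le4$ for every $j$.

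We maintain a matrix $H$ and a number $\ell$ with $H-\ell I\succ0$ and $\tr(H-\ell I)^{-1}=1/2$, starting from $H=0$ and $\ell=-2d$. The invariant implies $H-\ell I\succeq2I$, so $S=(H-(\ell+1)I)^{-1}$ is positive definite. Its eigenvalues $s_i$ satisfy $\sum_is_i/(1+s_i)=1/2$. Put
\[
D=\tr S-\frac12=\sum_i\frac{s_i^2}{1+s_i},\qquad g_j=\frac{v_j^TS^2v_j}{D}-v_j^TSv_j.
\]
By Cauchy--Schwarz, $\tr S^2-D=\sum_is_i^3/(1+s_i)\ge D^2$. Therefore
\[
\sum_jg_j=\frac{\tr S^2}{D}-\tr S\ge(1+D)-\Big(D+\frac12\Big)=\frac12.
\]
Draw $j$ with probability proportional to $\max\{g_j,0\}$, add $v_jv_j^T/g_j$ to $H$, and increase $\ell$ by $1$. By the Sherman--Morrison formula, the new trace is
\[
\tr S-\frac{v_j^TS^2v_j}{g_j+v_j^TSv_j}=\tr S-D=\frac12,
\]
so the invariant is preserved. The expected increase in the coefficient of any fixed $v_jv_j^T$ is at most $1/\sum_{j'}\max\{g_{j'},0\}\le2$. After $4d$ steps $H\succeq2dI$, and dividing the coefficients by $2d$ gives the weights.

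Now let $T$ minimize $\sum_jw_j\norm{A_{*,j}-Tv_j}^2$. Let $T^*=AY^T$ and $E=A-AP_Y$. Then $T-T^*$ is the weighted least-squares fit to the columns of $E$, so
\[
\fs{T-T^*}\le\sum_jw_j\norm{(T-T^*)v_j}^2\le\sum_jw_j\norm{E_{*,j}}^2.
\]
The right side has expectation at most $4\fs{E}$, and $\fs{A-TY}=\fs{E}+\fs{T-T^*}$. Computing the weights takes time $m\cdot\poly(d)$, and computing $T$ takes time $n\cdot\poly(d)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:prop}]
The distribution is a mixture of three parts, one for each term of $q_{ij}$. The first two are product distributions and can be sampled from prefix sums.

For the third, write $L_{ij}=\langle u_i,v_j\rangle$ with $u_i,v_j\in\R^k$. Let $M_{i\beta}$ be the common value of $M_{ij}$ over the columns $j$ in a class $\beta$. For such $j$,
\[
M_{ij}-L_{ij}=\langle(M_{i\beta},-u_i),(1,v_j)\rangle.
\]
Build a balanced binary tree on each column class, and store at each node the Gram matrix $\sum_j(1,v_j)(1,v_j)^T$ over the columns below it. For any row $i$, the sum of $(M_{ij}-L_{ij})^2$ below a node is then a quadratic form that can be evaluated in time $O(k^2)$. Precompute the values at the roots for all pairs $(i,\beta)$, together with their prefix sums. To sample, draw $(i,\beta)$ by binary search, and descend the tree of $\beta$, choosing each child with probability proportional to its sum.
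\end{proof}

\end{document}
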